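\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\pts}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Distinct Distances Between Arbitrary Curves\\ in $\R^3$ and in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the distinct distances between $m$ points on one curve and $n$ points on another, and prove the following.

(a) Exactly six families of pairs of algebraic curves in $\R^3$ admit point sets with $O(m+n)$ distances. Every other pair gives $\Omega(m^{3/4}n^{3/4})$ distances, once $m$ and $n$ exceed a constant. This solves a problem of Aldape, Liu, Pylypovych, Sheffer, and Vo, who treated conics and curves in perpendicular planes, and it strengthens their lower bound.

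(b) The same holds for real-analytic arcs in $\R^3$, with two additional families.

(c) The same dichotomy holds for algebraic curves in every dimension, where we describe all exceptional pairs by explicit normal forms.
\end{abstract}

\section{Introduction}

In 1946, Erd\H os \cite{Erdos} asked how few distinct distances $n$ points in the plane can determine. A piece of the integer lattice determines $O(n/\sqrt{\log n})$, and Guth and Katz \cite{GK} proved a lower bound of $\Omega(n/\log n)$. This paper concerns a bipartite version of the question. For finite sets $\pts_1,\pts_2\subset\R^d$, let $D(\pts_1,\pts_2)$ count the different distances from a point of $\pts_1$ to a point of $\pts_2$. We always write $m=|\pts_1|$ and $n=|\pts_2|$, and we confine the two sets to curves\footnote{A \emph{curve} is an irreducible one-dimensional real variety of bounded complexity. See Section \ref{sec:prelim}.} $C_1$ and $C_2$.

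The planar case is well understood. Following work of Elekes and R\'onyai \cite{ER} on two lines, Pach and de Zeeuw \cite{PdZ} proved that
\begin{equation}\label{eq:old}
D(\pts_1,\pts_2)=\Omega\big(\min\{m^{2/3}n^{2/3},m^2,n^2\}\big),
\end{equation}
except for parallel lines, orthogonal lines, and concentric circles. For two lines, Solymosi and Zahl \cite{SZ} raised the bound to $\Omega(\min\{m^{3/4}n^{3/4},m^2,n^2\})$.

There are more exceptions in $\R^3$. Consider the following pairs of sets, together with their images under isometries.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item A line and a plane orthogonal to it.
\item A line $\ell$ and the cylinder of points at distance $R\ge 0$ from $\ell$.
\item \emph{Aligned circles}: two circles with the same axis.
\item \emph{Perpendicular circles}: $(x-q)^2+y^2=k_1$ and $(x-p)^2+z^2=k_2$.
\item \emph{CPO parabolas}: $y^2=k_1+2\eta x$ and $z^2=k_2-2\eta x$, with $\eta\ne0$.
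\item \emph{Matching conics}: $\mu x^2+y^2=k_1$ and $\frac{\mu}{\mu-1}x^2+z^2=k_2$, with $\mu>0$, $\mu\neq1$, $k_2\ne0$.
\end{enumerate}
In (iv)--(vi), the first equation is taken in the plane $z=0$ and the second in the plane $y=0$, and both sets must be infinite. The letters CPO stand for congruent and perpendicularly opposite. A pair $(C_1,C_2)$ \emph{lies on} one of these configurations if $C_1$ is contained in one of its two sets and $C_2$ in the other.

Mathialagan and Sheffer \cite{MS} showed that (iii) and (iv) are the only exceptions among pairs of circles. Aldape, Liu, Pylypovych, Sheffer, and Vo \cite{ALPSV} discovered (v) and (vi), and proved the following.

\begin{theorem}[\cite{ALPSV}]\label{th:ALPSV}
Let $C_1,C_2\subset\R^3$ be curves. Suppose that both are non-degenerate conics, or that one is a line, or that they lie in perpendicular planes. Then \eqref{eq:old} holds unless $(C_1,C_2)$ lies on one of \textup{(i)--(vi)}.
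\end{theorem}

They posed the problem of classifying all pairs of curves in $\R^3$. Using rigidity theory, Baer-Erenfeld and Raz \cite{BR} handled sufficiently general curves in every dimension.

\begin{theorem}[\cite{BR}]\label{th:BR}
Let $C_1,C_2\subset \R^d$ be curves, neither of which is contained in a hyperplane or in a quadric. If $m=n$, then $D(\pts_1,\pts_2)=\Omega(n^{3/2})$.
\end{theorem}

We borrow the terminology of \cite{ALPSV}, but demand a stronger lower bound. A pair $(C_1,C_2)$ \emph{spans few distances} if, for all $m$ and $n$, some $\pts_1\subset C_1$ and $\pts_2\subset C_2$ of these sizes have $D(\pts_1,\pts_2)=O(m+n)$. It \emph{spans many distances} if there is a constant $n_0$ such that all $\pts_1\subset C_1$ and $\pts_2\subset C_2$ with $m,n\ge n_0$ satisfy
\begin{equation}\label{eq:new}
D(\pts_1,\pts_2)=\Omega\big(m^{3/4}n^{3/4}\big).
\end{equation}
The threshold $n_0$ is needed because one point may be equidistant from an entire curve. Spanning many distances implies \eqref{eq:old} for all $m$ and $n$. For curves, $n_0$ and the constant in \eqref{eq:new} depend only on the dimension and the complexities.

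\parag{Our first result: all curves in $\R^3$.} We remove the hypotheses of Theorem \ref{th:ALPSV} and replace \eqref{eq:old} with \eqref{eq:new}.

\begin{theorem}[Curves in $\R^3$]\label{th:curves}
Let $C_1,C_2\subset\R^3$ be curves. \\[1mm]
(a) If $(C_1,C_2)$ lies on one of \textup{(i)--(vi)}, then it spans few distances. \\[1mm]
(b) Otherwise, it spans many distances.
\end{theorem}

In particular, two planar curves that span few distances can be placed in parallel or perpendicular planes. This answers a question from \cite{ALPSV}. Also, a non-planar curve in $\R^3$ spans many distances with every curve that is not a line.

\parag{Our second result: analytic arcs.} An \emph{analytic arc} is the image of $[0,1]$ under a non-constant map that is real-analytic near $[0,1]$. For analytic arcs, the constants in the lower bound may depend on the arcs. Two more configurations now appear. The first was found in \cite{ALPSV}, and lies in the same planes as (iv)--(vi).
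\begin{enumerate}[label=(\roman*),start=7,noitemsep,topsep=2pt]
\item \emph{Matching log-circles}: for some $\eta\ne0$,
\[ (x-q)^2+y^2=k_1+\eta\ln|x-p| \quad\text{and}\quad (x-p)^2+z^2=k_2+\eta\ln|x-q|. \]
\item \emph{Aligned helices}: the sets $\{(R_1e^{it},ct)\}$ and $\{(R_2e^{i(t+\theta)},ct)\}$ in $\C\times\R$, where $t$ ranges over $\R$, $R_1,R_2>0$, and $c\ne0$.
\end{enumerate}

\begin{theorem}[Analytic arcs in $\R^3$]\label{th:arcs}
Let $C_1,C_2\subset\R^3$ be analytic arcs. \\[1mm]
(a) If $(C_1,C_2)$ lies on one of \textup{(i)--(viii)}, then it spans few distances. \\[1mm]
(b) Otherwise, it spans many distances.
\end{theorem}

Aldape et al.\ asked for non-algebraic examples that involve no lines, perpendicular planes, or periodic curves. By Theorem \ref{th:arcs}, there are no analytic ones.

\parag{Our third result: all dimensions.} We call two sets \emph{orthogonal} if the direction spaces of their affine hulls are orthogonal. For the other exceptional pairs in $\R^d$, take an orthogonal decomposition $\R^d=U\oplus N_1\oplus N_2$, whose summands may be zero, and a finite nonempty set $J$ of nonzero integers. Consider two maps
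\begin{equation}\label{eq:normal}
\alpha(s)=p+\sum_{j\in J}s^ju_j+y(s),\qquad \beta(t)=q+\sum_{j\in J}t^jv_j+z(t),
\end{equation}
where $p,q,u_j,v_j\in U$, the function $y$ takes values in $N_1$, and $z$ takes values in $N_2$.
\begin{itemize}[topsep=2pt]
\item The pair is \emph{additive} if $s,t$ range over open intervals, $J=\{1,\dots,r\}$, and there is a polynomial $h(x)=\sum_l h_lx^l$ of degree $r+1$ such that
\[ \ip{u_j}{v_k}=-\tfrac12\tbinom{j+k}{j}h_{j+k}\qquad\text{for all } j,k\in J, \]
and both $|\alpha(s)-q|^2-h(s)$ and $|\beta(t)-p|^2-h(t)$ are constant.
\item The pair is \emph{multiplicative} if $s,t$ range over open intervals in $(0,\infty)$, we have $\ip{u_j}{v_k}\ne0$ exactly when $j=k$, and both $|\alpha(s)-q|$ and $|\beta(t)-p|$ are constant.
\item A \emph{rotational} pair satisfies the same conditions as a multiplicative one, with $s,t$ ranging over open arcs of the unit circle in $\C$. Here $J=-J$, the vectors lie in $U\otimes\C$ and satisfy $u_{-j}=\overline{u_j}$ and $v_{-j}=\overline{v_j}$, and the inner product is extended bilinearly.
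\end{itemize}
We say that $(C_1,C_2)$ \emph{contains} such a pair if, after a translation of $\R^d$, the map $\alpha$ takes values in $C_1$ and $\beta$ takes values in $C_2$.

\begin{theorem}[Curves in $\R^d$]\label{th:Rd}
Let $C_1,C_2\subset\R^d$ be curves. \\[1mm]
(a) If the curves are orthogonal, or contain an additive, multiplicative, or rotational pair, then they span few distances. \\[1mm]
(b) Otherwise, they span many distances.
\end{theorem}

For example, (v) and (vi) are additive, (iv) is multiplicative, and (iii) is rotational. Every choice of vectors with the required inner products occurs in some dimension: take $N_1$ and $N_2$ to be lines, and solve the two norm conditions for $y$ and $z$, using large constants.

The next corollary shows which quadrics matter in Theorem \ref{th:BR}. A \emph{helix} in $\R^d$ is an orbit of a one-parameter group of isometries. For points on a single curve, Charalambides \cite{Char} showed that only helices allow a linear number of distances. Part (c) shows that the bipartite problem behaves differently, even for curves that span the whole space.

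\begin{corollary}\label{co:span}
Let $C_1,C_2\subset\R^d$ be curves, with $C_1$ not contained in a hyperplane. \\[1mm]
(a) The pair spans many distances unless one of the following holds: $C_2$ is a line and $C_1$ lies at a constant distance from it; or each curve lies on a sphere and the affine hull of $C_2$ has even dimension. \\[1mm]
(b) If $d\ge3$ is odd and $C_2$ is also not contained in a hyperplane, then the pair spans many distances. \\[1mm]
(c) For every even $d\ge4$, there are two curves in $\R^d$ that span few distances, although neither is a helix and neither is contained in a hyperplane.
\end{corollary}

\parag{Our technique.} For a function $f(s,t)$, subscripts denote partial derivatives, and we set
\[ \kappa_f=\frac{\partial^2\ln|f_s/f_t|}{\partial s\,\partial t}. \]
This is the expression in the derivative test of \cite{ER,ALPSV}. Up to normalization, it is the Blaschke curvature of web geometry \cite{BB}, which also drives the discretized expansion theorem of Raz and Zahl \cite{RZ}. All our lower bounds come from the following result.

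\begin{theorem}\label{th:expand}
Let $f$ be of class $C^3$ near a rectangle $I_1\times I_2$, on which $f_s$, $f_t$, and $\kappa_f$ have no zeros. Then all finite $A\subset I_1$ and $B\subset I_2$ satisfy $|f(A\times B)|=\Omega(|A|^{3/4}|B|^{3/4})$, with an absolute constant.
\end{theorem}

The exponent $3/4$ and the idea of counting only nearby pairs are due to Solymosi and Zahl \cite{SZ}, who considered algebraic functions. We match consecutive elements of the larger set with nearby values of $f$, and this removes the terms $m^2$ and $n^2$ from their bound. The gain occurs when $n>m^{5/3}$, or symmetrically. For earlier Elekes--Szab\'o theorems in an o-minimal setting, see \cite{CPS}.

If the squared distance function has $\kappa\equiv0$, then it can be reparameterized as
\[ |\alpha(s)-\beta(t)|^2=h(s+t). \]
Earlier works reach the same point \cite{Raz,MS,ALPSV,BR}, and continue with computer algebra or with rigidity. We instead differentiate once in each variable and obtain $h''(s+t)=-2\ip{\alpha'(s)}{\beta'(t)}$. This is the classical functional equation of Levi-Civita \cite{LC}, so $h$ is an exponential polynomial. A growth argument then restricts its frequencies. No computer calculations are needed.

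\parag{Open problems.} We do not determine the optimal lower bound. When $m=n$, our exponent $3/2$ is that of \cite{SZ}, and it cannot be raised to $2-o(1)$. Indeed, Pohoata \cite{Poh} found a constant $c>0$ and arbitrarily large sets $A\subset\R$ on whose square $s+t+(s-t)^2$ takes at most $|A|^{2-c}$ values. Translating $A$ does not change this number, so we may take $A\subset(0,\infty)$. The polynomial is then the squared distance between $(s,\sqrt s,0)$ and $(t,0,\sqrt t)$. These points lie on two parabolas that are not CPO.
\begin{quote}
\emph{Does every pair of curves that spans many distances determine $\Omega(n^{3/2+c})$ distances when $m=n$, for some $c>0$?}
\end{quote}
The bound \eqref{eq:new} is at most linear in $n$ when $n\ge m^3$. Bays and Zou \cite{BZ} obtain superlinear Elekes--R\'onyai bounds whenever $m\ge n^\eps$, with a much smaller gain. It would be interesting to know the right bound in that range.

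Finally, when $N_1=N_2=0$, the conditions on a rotational pair are finitely many quadratic equations in the coefficients of \eqref{eq:normal}. We have not studied the geometry of their solution set in high dimensions.

\parag{Paper structure.} Section \ref{sec:prelim} collects standard facts. Section \ref{sec:first} proves Theorem \ref{th:expand} and reduces everything else to a functional equation, which we solve in Section \ref{sec:special}. Section \ref{sec:few} verifies that the listed configurations span few distances. The classifications in $\R^3$ and $\R^d$ are completed in Sections \ref{sec:R3} and \ref{sec:Rd}.

\section{Preliminaries}\label{sec:prelim}

In this section we gather the background that the proofs use.

A real variety has \emph{complexity} at most $k$ if it is the common zero set of at most $k$ polynomials of degree at most $k$. The complexity of a semi-algebraic set is defined in the same way, allowing inequalities and Boolean combinations, and that of a function is the complexity of its graph. A polynomial that vanishes at infinitely many points of a curve, or of an analytic arc, vanishes on all of it. In particular, an infinite subset has the same affine hull as the whole curve or arc. Any two complex-valued polynomial functions on a curve are algebraically dependent.

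A \emph{monotone piece} in $\R^2$ is a point, a vertical segment, or the graph of a weakly monotone function on an interval. The next lemma is a standard consequence of cell decomposition and the monotonicity theorem \cite{BCR,vdD}. The compact analytic case uses the o-minimality of globally subanalytic sets \cite{vdD86}.

\begin{lemma}\label{le:cells}
(a) A curve is the union of $O(1)$ points and $O(1)$ images of open intervals under injective, analytic, semi-algebraic maps of complexity $O(1)$. \\[1mm]
(b) Let $F\not\equiv0$ be analytic on a rectangle. Suppose that $F$ is semi-algebraic, or that the rectangle is compact and $F$ is analytic near it. Then the zero set of $F$ in the rectangle is a finite union of monotone pieces. In the semi-algebraic case, their number is bounded in terms of the complexity of $F$.
\end{lemma}

We use the Szemer\'edi--Trotter theorem in the form given by Sz\'ekely's crossing argument \cite{Szekely}.

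\begin{theorem}\label{th:ST}
Let $\Pi$ be a finite set of points and $\Gamma$ a finite set of simple arcs in $\R^2$. If any two of the arcs share at most one point, then the number of incidences is $O(|\Pi|^{2/3}|\Gamma|^{2/3}+|\Pi|+|\Gamma|)$.
\end{theorem}

Write $\partial$ for differentiation in one variable. An \emph{exponential polynomial} is a finite sum $\sum_\lambda P_\lambda(x)e^{\lambda x}$, where the $\lambda\in\C$ are distinct and the $P_\lambda$ are nonzero polynomials. The numbers $\lambda$ are its \emph{frequencies}. The functions $x^ke^{\lambda x}$ are linearly independent on every interval. If $Q$ is a polynomial of degree $r$, the solutions of $Q(\partial)g=0$ on an interval form an $r$-dimensional space. Over $\C$, it is spanned by the functions $x^ke^{\lambda x}$ with $\lambda$ a root of $Q$ of multiplicity larger than $k$.

Finally, expanding the squares shows that any $\alpha,\beta,p,q\in\R^d$ satisfy
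\begin{equation}\label{eq:id}
|\alpha-\beta|^2=|\alpha-q|^2+|\beta-p|^2-|p-q|^2-2\ip{\alpha-p}{\beta-q}.
\end{equation}

\section{A first distinct distances bound}\label{sec:first}

In this section we prove Theorem \ref{th:expand} and apply it to distance functions. The following lemma says that the Reidemeister configuration of web geometry never closes when the curvature has a fixed sign.

\begin{lemma}\label{le:reid}
Let $f$ be as in Theorem \ref{th:expand}, with $f_s,f_t>0$. Let $x_1,x_2,x_1',x_2'\in I_1$ and $y_1,y_2,y_1',y_2'\in I_2$ satisfy $x_1\ne x_2$, $y_1\ne y_2$, and
\[ f(x_j,y_k)=f(x_j',y_k')\qquad\text{for all } j,k\in\{1,2\}. \]
Then $y_1=y_1'$.
\end{lemma}
\begin{proof}
Since $f$ is strictly increasing in each variable, we also have $x_1'\ne x_2'$ and $y_1'\ne y_2'$. By symmetry, it suffices to rule out $y_1<y_1'$. In that case, monotonicity gives $x_j'<x_j$ for both $j$, and then $y_2<y_2'$.

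For $\tau\in[y_1,y_1']$, define $X_j(\tau)\in[x_j',x_j]$ and $Y(\tau)\in[y_2,y_2']$ by
\[ f(X_j(\tau),\tau)=f(x_j,y_1),\qquad f(X_1(\tau),Y(\tau))=f(x_1,y_2). \]
These values exist and are unique, because
\begin{align*}
f(x_j',\tau)&\le f(x_j',y_1')=f(x_j,y_1)\le f(x_j,\tau),\\
f(X_1(\tau),y_2)&\le f(x_1,y_2)=f(x_1',y_2')\le f(X_1(\tau),y_2').
\end{align*}
They are continuously differentiable by the implicit function theorem. Since $f(x_1,y_1)$ differs from both $f(x_2,y_1)$ and $f(x_1,y_2)$, we always have $X_1\ne X_2$ and $Y\ne\tau$.

Put $w=f_s/f_t$. The defining equations give
\[ \frac{dX_j}{d\tau}=-\frac1{w(X_j,\tau)},\qquad \frac{dY}{d\tau}=\frac{w(X_1,Y)}{w(X_1,\tau)}. \]
Therefore $G(\tau)=f(X_2(\tau),Y(\tau))$ satisfies
\[ \frac{dG}{d\tau}=f_t(X_2,Y)\left(\frac{w(X_1,Y)}{w(X_1,\tau)}-\frac{w(X_2,Y)}{w(X_2,\tau)}\right). \]
The logarithms of the two fractions differ by $\int_{X_2}^{X_1}\int_\tau^Y\kappa_f\,dt\,ds$. This is nonzero, as $\kappa_f$ has a fixed sign. So the derivative of $G$ never vanishes. However, $G(y_1)=f(x_2,y_2)=f(x_2',y_2')=G(y_1')$, which contradicts Rolle's theorem.
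\end{proof}

\begin{proof}[Proof of Theorem \ref{th:expand}]
The hypotheses are preserved when we reflect or exchange the variables. We may thus assume that $f_s,f_t>0$ and that $m=|A|\le n=|B|$. Put $Z=f(A\times B)$ and $D=|Z|$. Since $D\ge n$, we may assume that $m$ exceeds any given absolute constant.

List $B$ as $b_1<\dots<b_n$. For $1\le j<n$, consider the simple arc
\[ \Gamma_j=\big\{(f(x,b_j),f(x,b_{j+1}))\ :\ x\in I_1\big\}. \]
If $\Gamma_j$ and $\Gamma_k$ share two points, then Lemma \ref{le:reid}, applied with $(y_1,y_2,y_1',y_2')=(b_j,b_{j+1},b_k,b_{k+1})$, gives $j=k$. So distinct arcs share at most one point.

Put $L=2D/(n-1)$. Let $\Pi$ consist of the pairs $(c,c')\in Z^2$ such that $c'$ comes after $c$ by at most $L$ positions in the increasing order of $Z$. Then $|\Pi|\le 2D^2/(n-1)$. For fixed $a\in A$, the sequence $f(a,b_1)<\dots<f(a,b_n)$ advances by fewer than $D$ positions in total. Hence at least half of its $n-1$ steps advance by at most $L$ positions. Each such step gives a point of $\Pi$ on the corresponding arc, and different values of $a$ give different points of that arc. Theorem \ref{th:ST} now yields
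\[ \frac{m(n-1)}2=O\left(D^{4/3}+\frac{D^2}{n}+n\right). \]
The last term is negligible for large $m$, so $D=\Omega(\min\{m^{3/4}n^{3/4},\,m^{1/2}n\})$. Since $m\le n$, the first term attains the minimum.
\end{proof}

A \emph{special pair} consists of two non-constant smooth maps $\alpha,\beta:I\to\R^d$, on an interval $I=(-\eps,\eps)$, such that some function $h$ satisfies
\begin{equation}\label{eq:special}
|\alpha(s)-\beta(t)|^2=h(s+t)\qquad\text{for all } s,t\in I.
\end{equation}

\begin{lemma}\label{le:dichotomy}
Let $C_1,C_2\subset\R^d$ be two curves or two analytic arcs. Suppose that they are not orthogonal, and that no special pair has $\alpha(I)\subset C_1$ and $\beta(I)\subset C_2$. Then $(C_1,C_2)$ spans many distances.
\end{lemma}
\begin{proof}
For curves, Lemma \ref{le:cells}(a) lets us keep a constant fraction of each point set and assume that $\pts_j$ lies in the image of a single map $\gamma_j:I_j\to C_j$ as in that lemma. For analytic arcs, let $\gamma_j$ be the given parameterization. Choose one parameter for each point, obtaining sets $A\subset I_1$ and $B\subset I_2$. Put $\rho(s,t)=|\gamma_1(s)-\gamma_2(t)|^2$, so that $D(\pts_1,\pts_2)=|\rho(A\times B)|$. The function
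\[ F=\rho_s^3\rho_t^3\kappa_\rho=\rho_s\rho_t^3(\rho_{sst}\rho_s-\rho_{ss}\rho_{st})-\rho_s^3\rho_t(\rho_{stt}\rho_t-\rho_{st}\rho_{tt}) \]
is analytic on $I_1\times I_2$. For curves, it is also semi-algebraic of complexity $O(1)$.

We claim that $F\not\equiv0$. If $\rho_s\equiv0$ or $\rho_t\equiv0$, then $\ip{\gamma_1'(s)}{\gamma_2'(t)}=-\rho_{st}/2\equiv0$, and $C_1,C_2$ are orthogonal. So there is a small rectangle on which $\rho_s\rho_t\ne0$. If $F\equiv0$, then on this rectangle $\ln|\rho_s/\rho_t|$ is a function of $s$ plus a function of $t$. Hence $\rho_s/\rho_t=\phi'(s)/\psi'(t)$ for smooth functions $\phi,\psi$ with nonzero derivatives, which we may take to vanish at the center of the rectangle. With $\phi$ and $\psi$ as new parameters, the two partial derivatives of $\rho$ are equal. This produces a special pair, contrary to our assumption.

By Lemma \ref{le:cells}(b), the zero set of $F$ consists of $N=O(1)$ monotone pieces. Put $M=2N+1$, and split each of $A$ and $B$ into $M$ blocks of consecutive elements, of nearly equal sizes. The products of the convex hulls of the blocks are $M^2$ disjoint rectangles. A monotone piece meets at most $2M-1$ of them, since their indices are monotone along the piece. As $N(2M-1)<M^2$, one rectangle contains no zero of $F$. Applying Theorem \ref{th:expand} to $\rho$ and the two corresponding blocks gives \eqref{eq:new}.
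\end{proof}

\section{Distance functions of a special form}\label{sec:special}

In this section we solve \eqref{eq:special}. Fix a special pair, and note that $h(x)=|\alpha(x/2)-\beta(x/2)|^2$ is smooth. Let $V_1$ be the span of the vectors $\alpha'(s)$, and $V_2$ the span of the vectors $\beta'(t)$. Define
\[ N_1=V_1\cap V_2^\perp,\qquad N_2=V_2\cap V_1^\perp,\qquad U=(N_1\oplus N_2)^\perp. \]
These three spaces are pairwise orthogonal. The $N_2$-component of $\alpha$ and the $N_1$-component of $\beta$ are constant, and a translation makes both zero. We may thus write
\[ \alpha=a+y,\qquad\beta=b+z, \]
where $a$ and $b$ take values in $U$, $y$ in $N_1$, and $z$ in $N_2$. Let $r$ be the rank of the inner product on $V_1\times V_2$. Then $\dim V_j=r+\dim N_j$, and $r=0$ exactly when the images of $\alpha$ and $\beta$ are orthogonal.

\begin{lemma}\label{le:LC}
Suppose that $r\ge1$. There is a monic real polynomial $Q$ of degree $r$ with the following properties. \\[1mm]
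(a) We have $Q(\partial)h''=0$, and no nonzero polynomial of smaller degree has this property. \\[1mm]
(b) Let $E$ be the space of real solutions of $Q(\partial)g=0$ on $I$. Then
\[ E=\{\ip{a'(\cdot)}{w}:w\in U\}=\{\ip{b'(\cdot)}{w}:w\in U\}. \]
In particular, $r\le\dim U$.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:special} in $s$ and in $t$ gives
\begin{equation}\label{eq:LC}
h''(s+t)=-2\ip{\alpha'(s)}{\beta'(t)}.
\end{equation}
Let $E$ be the span of the functions $s\mapsto h''(s+t)$ on $I$, for $t\in I$. By \eqref{eq:LC},
\[ E=\{\ip{\alpha'(\cdot)}{v}:v\in V_2\}. \]
A vector $v\in V_2$ gives the zero function exactly when $v\in N_2$, so $\dim E=r$.

Differentiating \eqref{eq:LC} in $t$ gives $h'''(s+t)=-2\ip{\alpha'(s)}{\beta''(t)}$. Since $\beta''(t)\in V_2$, the space $E$ is closed under differentiation. Let $Q$ be the characteristic polynomial of $\partial$ on $E$. By the Cayley--Hamilton theorem, $E$ is contained in the solution space of $Q(\partial)g=0$. Both spaces have dimension $r$, so they are equal. An operator with constant coefficients annihilates $h''$ exactly when it annihilates $E$. This proves (a).

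For (b), note that $V_2+V_1^\perp=N_1^\perp=U\oplus N_2$, and that $\alpha'$ is orthogonal to both $V_1^\perp$ and $N_2$. Thus $V_2$ and $U$ give the same space of functions $\ip{\alpha'(\cdot)}{w}$. For $w\in U$ we have $\ip{\alpha'}{w}=\ip{a'}{w}$. The definition of $E$ is symmetric in $\alpha$ and $\beta$, so the same argument applies to $b$.
\end{proof}

It follows that $h$ and the coordinates of $a$ and $b$ are exponential polynomials. We regard them as functions on all of $\R$. To \emph{rescale} is to replace $\alpha(s),\beta(t),h(x)$ with $\alpha(cs),\beta(ct),h(cx)$ for some real $c\ne0$. This multiplies the roots of $Q$ by $c$.

The component $z$ can compensate for any growth of $b$. When it is absent, the triangle inequality limits the frequencies.

\begin{lemma}\label{le:growth}
Suppose that $r\ge1$ and $N_2=0$. Then \eqref{eq:special} holds for all $s\in I$ and $t\in\R$. Every root of $Q$ has real part zero, and $0$ is not a multiple root.
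\end{lemma}
\begin{proof}
We have $\beta=b$, so both sides of \eqref{eq:special} are analytic in $t$. This gives the first assertion. Put $g(t)=\sqrt{h(t)}=|\alpha(0)-\beta(t)|$. For $s=\pm\eps/2$ and every $t\in\R$,
\[ g(t+s)=|\alpha(s)-\beta(t)|\le g(t)+|\alpha(s)-\alpha(0)|. \]
Iterating, we get that $g(t)=O(1+|t|)$ on $\R$. The same bound holds for $|\beta(t)|$, and by Lemma \ref{le:LC}(b) it holds for every antiderivative of a function in $E$. If $\lambda\ne0$ is a root of $Q$, then the real and imaginary parts of $e^{\lambda t}$ are such antiderivatives. So $\lambda$ has real part zero. If $0$ were a multiple root, then $t^2$ would be such an antiderivative.
\end{proof}

Algebraicity imposes a different restriction.

\begin{lemma}\label{le:alg}
Suppose that $r\ge1$ and that $\alpha(I)$ is contained in a curve. Then either $h$ is a polynomial or, after rescaling,
\begin{equation}\label{eq:expsum}
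h(x)=c_0+\sum_{j\in J}c_je^{j\omega x},
\end{equation}
where $\omega\in\{1,i\}$, $J$ is a finite nonempty set of nonzero integers, and $c_j\ne0$ for $j\in J$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the ring of functions on $I$ that are complex polynomials in the coordinates of $\alpha(s)$. Any two elements of $\mathcal R$ are algebraically dependent. Differentiating \eqref{eq:special} repeatedly in $t$ at $t=0$ shows that $h$ and all its derivatives belong to $\mathcal R$.

Write $h=\sum_\lambda P_\lambda(x)e^{\lambda x}$. Applying suitable products of operators $\partial-\lambda$ isolates one frequency and lowers the degree of its coefficient. Hence $e^{\lambda s}\in\mathcal R$ for every frequency $\lambda$, and $se^{\lambda s}\in\mathcal R$ whenever $P_\lambda$ is not constant.

Suppose that $h$ is not a polynomial, and fix a frequency $\lambda\ne0$. For any $\lambda'$, the functions $e^{\lambda s}$ and $se^{\lambda's}$ are algebraically independent, because the monomials in them are distinct functions of the form $s^ke^{\nu s}$. So every coefficient $P_{\lambda'}$ is constant. For the same reason, $e^{\lambda s}$ and $e^{\lambda's}$ are algebraically independent unless $\lambda'/\lambda$ is rational. So every frequency is a rational multiple of $\lambda$. Since $h$ is real, $\overline\lambda$ is a frequency, which forces $\overline\lambda=\pm\lambda$. Rescaling now gives \eqref{eq:expsum}.
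\end{proof}

\section{Configurations that span few distances}\label{sec:few}

In this section we prove part (a) of each of the three main theorems. The criterion below and the formulas for (i)--(vii) come from \cite{MS,ALPSV}. We include them for completeness.

\begin{lemma}\label{le:few}
Let $\gamma_1,\gamma_2$ be injective maps from intervals into $\R^d$. Suppose that $|\gamma_1(s)-\gamma_2(t)|^2$ depends only on $\phi(s)+\psi(t)$, where $\phi$ and $\psi$ are continuous. Then the images of $\gamma_1$ and $\gamma_2$ span few distances.
\end{lemma}
\begin{proof}
Fix a sufficiently small $\delta>0$. If $\phi$ is not constant, choose $m$ parameters whose $\phi$-values form an arithmetic progression with difference $\delta$. If $\phi$ is constant, choose any $m$ parameters. Choose $n$ parameters for $\psi$ in the same way. Then $\phi(s)+\psi(t)$ takes at most $m+n-1$ values.
\end{proof}

Every curve and every analytic arc contains the injective analytic image of an interval, and we may shrink this interval freely. If two sets are orthogonal, apply \eqref{eq:id} with $p$ in the first set and $q$ in the second. The inner product vanishes, so Lemma \ref{le:few} applies.

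\begin{proof}[Proof of Theorems \ref{th:curves}(a) and \ref{th:arcs}(a)]
In (i), the two sets are orthogonal. In (ii), the squared distance is $R^2+(w-w')^2$, where $w,w'$ are the coordinates of the two points along $\ell$. In (iii) and (viii), it depends only on the difference of the angular parameters.

In the other cases, the squared distance between $(x,y,0)$ and $(x',0,z)$ is
\begin{align*}
&k_1+k_2+(x-x')^2+2\eta(x-x') &&\text{in (v)},\\
&k_1+k_2+\big((1-\mu)x-x'\big)^2/(1-\mu) &&\text{in (vi)},\\
&k_1+k_2-(p-q)^2-2(x-p)(x'-q)+\eta\ln|(x-p)(x'-q)| &&\text{in (vii)}.
\end{align*}
The last formula, without the logarithm, also covers (iv). In these two cases we pass to subarcs on which $x-p$ and $x'-q$ have fixed signs, and use $\phi=\ln|x-p|$ and $\psi=\ln|x'-q|$. Lemma \ref{le:few} applies in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Rd}(a)]
Orthogonal curves were treated above. For a pair \eqref{eq:normal} of any of the three types, the matrix $(\ip{u_j}{v_k})$ is invertible. So the vectors $u_j$ are linearly independent, and so are the $v_j$. The $U$-components of $\alpha$ and $\beta$ are thus non-constant and analytic, and both maps are injective on smaller domains. By \eqref{eq:id},
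\begin{equation}\label{eq:expanded}
|\alpha(s)-\beta(t)|^2=|\alpha(s)-q|^2+|\beta(t)-p|^2-|p-q|^2-2\sum_{j,k\in J}\ip{u_j}{v_k}s^jt^k.
\end{equation}
For an additive pair, the last term, including its factor $-2$, equals $h(s+t)-h(s)-h(t)+h(0)$. The squared distance is then $h(s+t)$ plus a constant. For the other two types, it is a function of $st$, hence of $\ln s+\ln t$ or of $\arg s+\arg t$. Lemma \ref{le:few} completes the proof.
\end{proof}

\section{Few distances in $\R^3$}\label{sec:R3}

In this section we finish the proofs of Theorems \ref{th:curves} and \ref{th:arcs}. Both follow from a local statement about smooth maps, whose special case of perpendicular planes is \cite[Theorem 6.1]{ALPSV}.

\begin{theorem}\label{th:local}
The images of a special pair in $\R^3$ lie on one of \textup{(i)--(viii)}. If both images are contained in curves, then they lie on one of \textup{(i)--(vi)}.
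\end{theorem}

We first deduce the two theorems.

\begin{proof}[Proof of Theorems \ref{th:curves}(b) and \ref{th:arcs}(b)]
If $C_1$ and $C_2$ are orthogonal, then one of their affine hulls is a line, and they lie on (i). By Lemma \ref{le:dichotomy}, we may therefore assume that they contain the images of a special pair. Theorem \ref{th:local} places these images on one of the configurations. It remains to show that all of $(C_1,C_2)$ lies on the same configuration.

For (i)--(vi) this is immediate, since those sets are defined by polynomials. The other two cases arise only for analytic arcs. There, infinitely many parameters in $[0,1]$ satisfy the relevant equation. A helix is defined by an analytic equation $\zeta=Re^{i(w/c+\theta)}$ in $(\zeta,w)\in\C\times\R$, so the identity theorem applies. For a log-circle, the image of the special pair contains a compact subarc, so the equation $(x-q)^2+y^2=k_1+\eta\ln|x-p|$ holds on a parameter interval. It continues to hold as long as $x\ne p$. Its left side is bounded and $\eta\ne0$, so $x$ never approaches $p$. The equation therefore holds on the whole arc.
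\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
We use the notation of Section \ref{sec:special}. If $r=0$, the images are orthogonal and lie on (i). Assume that $r\ge1$. By Lemma \ref{le:LC},
\begin{equation}\label{eq:dim}
r+\dim N_1+\dim N_2\le3.
\end{equation}

\parag{The case where $N_1$ or $N_2$ is zero.} By symmetry, assume that $N_2=0$. The non-real roots of $Q$ come in conjugate pairs, and $\deg Q\le3$. By Lemma \ref{le:growth}, after rescaling, $Q(X)$ is one of
\[ X,\qquad X^2+1,\qquad X(X^2+1). \]
If $Q=X$, then $\beta$ maps $\R$ onto a line $\ell$. Minimizing \eqref{eq:special} over $t\in\R$ shows that the squared distance from $\alpha(s)$ to $\ell$ is $\min_\R h$. This does not depend on $s$, so we have (ii).

For the other two values of $Q$, Lemma \ref{le:LC} gives
\[ \beta(t)=q+tv_0+v_1\cos t+v_2\sin t, \]
where $v_1,v_2$ are not both zero. Also, $h(t)$ is a linear combination of $1,t,t^2,\cos t,\sin t$. In the expansion of $h(t)=|\alpha(0)-\beta(t)|^2$, the coefficients of $t\cos t$, $t\sin t$, $\sin2t$, and $\cos2t$ must then vanish. This means that $v_0,v_1,v_2$ are pairwise orthogonal and $|v_1|=|v_2|$. After an isometry, $\beta(t)=(Re^{it},ct)\in\C\times\R$, with $R>0$ and $c\in\R$.

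Write $\alpha(s)=(\zeta(s),w(s))$. Then
\[ |\alpha(s)-\beta(t)|^2=|\zeta(s)|^2+R^2-2R\operatorname{Re}\big(\overline{\zeta(s)}e^{it}\big)+(w(s)-ct)^2. \]
By \eqref{eq:special}, this equals $|\alpha(0)-\beta(s+t)|^2$ for all $t\in\R$. Comparing the coefficients of $e^{it}$ gives $\zeta(s)=\zeta(0)e^{-is}$. What remains is $(w(s)-ct)^2=(w(0)-cs-ct)^2$. Hence $w(s)=w(0)-cs$, where we use continuity if $c=0$. We have $\zeta(0)\ne0$, since otherwise $h$ would be a polynomial, contradicting Lemma \ref{le:LC}(a).

If $c=0$, we have (iii). If $c\ne0$, we have (viii). In the latter case $h$ has both a quadratic term and nonzero frequencies, which Lemma \ref{le:alg} forbids for curves.

\parag{The case where $N_1$ and $N_2$ are nonzero.} By \eqref{eq:dim}, we have $r=1$, and each of $U,N_1,N_2$ is a line. Taking these lines as the axes, we write $\alpha=(a,y,0)$ and $\beta=(b,0,z)$. Since $\dim V_1=\dim V_2=2$, neither image is contained in a line. After rescaling, $Q$ is $X-1$ or $X$.

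Suppose that $Q=X-1$. Then $a=p+ue^s$ and $b=q+ve^t$, with $uv\ne0$. By \eqref{eq:LC}, we have $h(x)=h_0+\eta x-2uve^x$ for some $h_0,\eta\in\R$. Applying \eqref{eq:id} with the points $(p,0,0)$ and $(q,0,0)$ gives
\[ \big((a-q)^2+y^2-\eta s\big)+\big((b-p)^2+z^2-\eta t\big)=h_0+(p-q)^2. \]
The first bracket depends only on $s$ and the second only on $t$, so both are constant. Now $s=\ln|a-p|-\ln|u|$ and $t=\ln|b-q|-\ln|v|$. We obtain (iv) if $\eta=0$ and (vii) if $\eta\ne0$. Lemma \ref{le:alg} forbids $\eta\ne0$ for curves.

Suppose that $Q=X$. Then $a$ and $b$ are non-constant affine functions, which we use as the parameters, and $h$ is quadratic. So the squared distance is a quadratic polynomial in $\nu a-b$, for some $\nu\ne0$. Its mixed derivative in $a$ and $b$ is $-2$, and hence
\begin{equation}\label{eq:quad}
(a-b)^2+y^2+z^2=\nu^{-1}(\nu a-b)^2+2\eta(\nu a-b)+k
\end{equation}
for some constants $\eta,k$. Separating the variables gives
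\[ (1-\nu)a^2+y^2=k_1+2\eta\nu a,\qquad (1-\nu^{-1})b^2+z^2=k_2-2\eta b. \]
If $\nu=1$, then $\eta\ne0$, since otherwise $y$ would be constant. This is (v).

If $\nu\ne1$, a translation along the $x$-axis adds any desired constant to $\nu a-b$. We may thus assume that $\eta=0$ in \eqref{eq:quad}. With $\mu=1-\nu$, the equations become
\[ \mu a^2+y^2=k_1,\qquad \tfrac{\mu}{\mu-1}b^2+z^2=k_2, \]
where $\mu\ne0,1$. The map $\mu\mapsto\mu/(\mu-1)$ is an involution that takes negative numbers to positive ones. After possibly exchanging the two images, we may assume that $\mu>0$. If $k_2=0$, then the smooth function $z$ would be a constant multiple of $b$, and $\beta(I)$ would lie on a line. So $k_2\ne0$, and we have (vi).
\end{proof}

Theorems \ref{th:expand} and \ref{th:local} require no analyticity, so they also give a local dichotomy for smooth injective arcs in $\R^3$. If the function $F$ from the proof of Lemma \ref{le:dichotomy} is nonzero somewhere, then two subarcs span many distances. Otherwise, either $\rho_s\rho_t\ne0$ somewhere and we obtain a special pair, or one of $\rho_s,\rho_t$ vanishes on a rectangle and two subarcs are orthogonal. In both cases, two subarcs lie on one of (i)--(viii).

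\section{Few distances in $\R^d$}\label{sec:Rd}

In this section we finish the proof of Theorem \ref{th:Rd} and derive Corollary \ref{co:span}.

\begin{proof}[Proof of Theorem \ref{th:Rd}(b)]
By Lemma \ref{le:dichotomy}, it suffices to consider non-orthogonal curves that contain the images of a special pair. We then have $r\ge1$, and we use the decomposition and translation from Section \ref{sec:special}. Lemma \ref{le:alg} leaves two cases.

Suppose that $h$ is a polynomial. By Lemma \ref{le:LC}, we have $Q=X^r$ and $\deg h=r+1$, and $a,b$ are polynomials of degree $r$. So $\alpha$ and $\beta$ have the form \eqref{eq:normal} with $J=\{1,\dots,r\}$. Comparing the coefficients of $s^{j-1}t^{k-1}$ in \eqref{eq:LC} gives $\ip{u_j}{v_k}=-\frac12\binom{j+k}{j}h_{j+k}$. Equation \eqref{eq:expanded} then reduces to
\[ \big(|\alpha(s)-q|^2-h(s)\big)+\big(|\beta(t)-p|^2-h(t)\big)=|p-q|^2-h(0). \]
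Both brackets are constant, so the pair is additive.

Suppose that $h$ has the form \eqref{eq:expsum}. By Lemma \ref{le:LC}, we have $Q=\prod_{j\in J}(X-j\omega)$ and
\[ a(s)=p+\sum_{j\in J}e^{j\omega s}u_j,\qquad b(t)=q+\sum_{j\in J}e^{j\omega t}v_j. \]
Since $h,a,b$ are real, so are $p$ and $q$. If $\omega=1$, all the vectors are real. If $\omega=i$, then $J=-J$, $u_{-j}=\overline{u_j}$, and $v_{-j}=\overline{v_j}$. Comparing the coefficients of $e^{\omega(js+kt)}$ in \eqref{eq:LC} gives $\ip{u_j}{v_j}=-c_j/2\ne0$, and $\ip{u_j}{v_k}=0$ for $j\ne k$. By \eqref{eq:id},
\[ |\alpha(s)-q|^2+|\beta(t)-p|^2=c_0+|p-q|^2, \]
so both terms on the left are constant. With $e^{\omega s}$ and $e^{\omega t}$ as the parameters, the pair is multiplicative if $\omega=1$ and rotational if $\omega=i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:span}]
(a) Suppose that the pair does not span many distances. The curves are not orthogonal, because $C_1$ spans $\R^d$. By Theorem \ref{th:Rd}, they contain a pair \eqref{eq:normal}. Since $\alpha$ takes values in $U\oplus N_1$, we have $N_2=0$. Hence $\beta(t)=q+\sum_jt^jv_j$, where the $v_j$ are linearly independent.

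If the pair is additive, then $|\beta(t)-p|^2$ has degree $2r$ and $h$ has degree $r+1$. So $r=1$, and $C_2$ is a line. The squared distance from $\alpha(s)$ to $\beta(t)$ is $h(s+t)$ plus a constant, for all real $t$. Minimizing over $t$ shows that infinitely many points of $C_1$, and hence all of them, are at the same distance from $C_2$.

The pair cannot be multiplicative. Otherwise, the Laurent polynomial $|\beta(t)-p|^2$ would be constant on $(0,\infty)$, while $\beta$ is unbounded there.

If the pair is rotational, then $C_1$ lies on a sphere centered at $q$, and $C_2$ lies on a sphere centered at $p$. The affine hull of $C_2$ has dimension $|J|$, which is even because $J=-J$.

(b) This is immediate from (a).

(c) Write $d=2k$, and let $C_1$ and $C_2$ be the images of $\R$ under
\begin{align*}
\alpha(s)&=(2\cos s,\ \sin s,\ \cos2s,\ \sin2s,\ \cos3s,\ \sin3s,\ \dots,\ \cos ks,\ \sin ks),\\
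\beta(t)&=(\cos t,\ 2\sin t,\ \tfrac34+\cos2t,\ \sin2t,\ \cos3t,\ \sin3t,\ \dots,\ \cos kt,\ \sin kt).
\end{align*}
When $k=2$, there are only four coordinates. Each image is the graph of a polynomial map over an ellipse, so it is a curve. Neither lies in a hyperplane, since the coordinate functions and the constant $1$ are linearly independent.

The first two coordinates contribute
\[ 5-4\cos(s-t)+\tfrac32(\cos2s-\cos2t) \]
to $|\alpha(s)-\beta(t)|^2$, and the next two contribute
\[ \tfrac{41}{16}-2\cos(2(s-t))-\tfrac32(\cos2s-\cos2t). \]
Each later pair contributes $2-2\cos(j(s-t))$. The total depends only on $s-t$, so the curves span few distances by Lemma \ref{le:few}.

Put $S_l=\sum_{j=2}^kj^l$. At $s=0$ and $s=\pi/2$, the vectors $\alpha'$ and $\alpha''$ are orthogonal, so the squared curvature of $C_1$ is $|\alpha''|^2/|\alpha'|^4$. Its values at these two points are
\[ \frac{4+S_4}{(1+S_2)^2}>\frac{1+S_4}{(4+S_2)^2}. \]
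The same two values occur for $C_2$, in the opposite order. A helix has constant curvature, so neither curve is a helix.
\end{proof}

\end{document}
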